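\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\MR}{MR}
\newcommand{\D}{\mathrm{D}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem*{claim}{Claim}
\theoremstyle{plain}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{When Does Model Completeness Recover the Derivation in a Reduct of a Differentially Closed Field?}
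\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F_R$ be a reduct of a differentially closed field, consisting of the field structure and a collection $R$ of definable sets which are not all algebraic. Aslanyan proved that if the theory of $\F_R$ is inductive and defines the derivation $\D$, then it is model complete. We determine the orders for which the converse holds. It is true whenever the sets in $R$ are given by differential equations and inequations of order one. It is false from order two on: we prove an Ax-Schanuel type inequality and an existential closedness property for $\D y=y\D^2x$, and obtain an infinite $R$ of order two whose theory is model complete but does not define $\D$. We also give a necessary condition for model completeness which is valid in every bounded order.
\end{abstract}

\begin{small}
\noindent\textbf{2010 MSC:} 03C10, 03C60, 12H05, 13N15.

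\noindent\textbf{Keywords:} Differentially closed field, reduct, model completeness, definable derivation, predimension.
\end{small}

\section{Introduction}

Let $\F=(F;+,\cdot,0,1,t,\D)$ be a differentially closed field of characteristic zero in which an element $t$ with $\D t=1$ is named. Every collection $R$ of $0$-definable sets gives a reduct $\F_R=(F;+,\cdot,0,1,t,P)_{P\in R}$, whose theory we call $T_R$. Aslanyan \cite{Asl17} studied the problem of recovering $\D$ from $\F_R$. His main theorem states that if $T_R$ is inductive and defines $\D$, then it defines $\D$ existentially and so is model complete. In inductive reducts model completeness is therefore necessary for definability of $\D$. We ask whether it is sufficient.

\begin{question}\label{question}
If $T_R$ is model complete, must it define $\D$?
\end{question}

Two restrictions are unavoidable. The collection $R$ must be \emph{non-algebraic}, meaning that some member of it is not definable in the pure field. The complexity of $R$ must also be limited, since any reduct becomes model complete once all its $0$-definable sets are put in the language. We limit the order of the differential polynomials used to define the members of $R$, and leave their number, arities and degrees arbitrary.

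With these conventions the answer is positive in order one and negative in every higher order. In order one, Aslanyan's theorem becomes an equivalence: $T_R$ is model complete if and only if it is inductive and defines $\D$ (Theorem \ref{order-one}). In order two there is a model complete $T_R$ which does not define $\D$ (Theorem \ref{order-two}). That counterexample uses infinitely many relations. For finite $R$ of order at least two we obtain partial results, but we do not settle Question \ref{question}.

The closest earlier work is the following. Kirby \cite{Kir09} axiomatised the reduct given by the exponential differential equation $\D y=y\D x$. Its theory is inductive and not model complete, which is used in \cite{Asl17} to show that it does not define $\D$. The relation of model completeness and definability of $\D$ to predimension inequalities is developed further in \cite{Asl18}. Theorem \ref{order-one} shows that the failure of model completeness in Kirby's example is shared by every non-algebraic reduct of order one in which $\D$ is not definable.

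Most of our work goes into proving that $\D y=y\D^2x$ does not define $\D$. The back-and-forth scheme is that of Hrushovski \cite{Hru93}, in the form used by Kirby, and the argument with Lie derivatives is due to Ax \cite{Ax71}. The new difficulty is that the equation has different orders in its two variables, which we handle by filtering fields by order. Solving a system stage by stage after weighting its unknowns is the structural method of Pryce \cite{Pry01}. Improving the weights until the leading matrix is invertible is the idea of combinatorial relaxation \cite{Mur95}.

The paper is organised as follows. Section \ref{prelim} fixes notation and collects the results we quote. Section \ref{first} treats order one. In Section \ref{higher} we show that, in any bounded order, model completeness forces the reduct to define a curve with a point whose minimal equation has different orders in its two variables (Theorem \ref{unbalanced}). We also show that finitely many equations of the kind satisfied by $\exp$ and the $j$-function never give a model complete non-algebraic reduct. Section \ref{nonexample} studies $\D y=y\D^2x$, and Section \ref{last} contains the counterexample.

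\section{Preliminaries}\label{prelim}

We refer to \cite{Mar96} for the model theory of differential fields. We take $\F$ uncountable and saturated, so that $\F_R$ is saturated and $\omega$-stable. Subscripts $\D$ and $R$ indicate whether a model theoretic notion is computed in $\F$ or in $\F_R$. We write $K\langle a\rangle$ for the differential field generated by $a$ over $K$, and call $a$ \emph{generic} over $K$ if it is differentially transcendental over $K$. Recall that $\MR_{\D}(a/K)\leq\td(K\langle a\rangle/K)$. A definable subset of $F$ either has finite rank, and then lies in the zero set of a non-zero differential polynomial, or has a complement of finite rank. As in \cite{Asl17}, a \emph{curve in general sense} is a definable subset of $F^2$ whose fibres over generic points have finite rank.

\begin{definition}
Put $\nabla_r\bar x=(\bar x,\D\bar x,\ldots,\D^r\bar x)$. A set $P\subseteq F^n$ has \emph{order at most $r$} if $P=\{\bar x:\nabla_r\bar x\in V\}$ for some Zariski constructible set $V$ over $\Q(t)$. The collection $R$ has order at most $r$ if all its members do.
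\end{definition}

By quantifier elimination every finite $R$ has bounded order. Suppose $R$ has order at most $r$, and $\psi(\bar x)$ is a quantifier-free formula of the reduct with parameters in a differential subfield $K\ni t$. Then the truth of $\psi(\bar b)$ depends only on the algebraic locus of $\nabla_r\bar b$ over $K$.

The numbering in the next statement is that of the arXiv version of \cite{Asl17}.

\begin{fact}[\cite{Asl17}]\label{facts}\
\begin{enumerate}
\item Every derivation definable in $\F$ is a multiple $c\D$ with $c\in F$ (Theorem 3.1).
\item If $R$ is non-algebraic then $\F_R$ has Morley rank $\omega$. For $X\subseteq F$ definable in $\F_R$, the ranks $\MR_R(X)\leq\MR_{\D}(X)$ are then both finite or both infinite (Proposition 4.1 and the discussion after it).
\item If $\D$ is existentially $0$-definable in $\F_R$ then $T_R$ is model complete (Proposition 4.5).
\item If $K\prec\F$ is countable, $a$ is generic over $K$ and $\D a\in\acl_R(Ka)$, then $\D$ is definable in $\F_R$ over $K$ (Theorem 6.4, with parameters as at the start of Section 8).
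\item If $T_R$ is inductive and defines $\D$, then it defines $\D$ existentially (Theorem 8.2).
\end{enumerate}
\end{fact}

\begin{remark}\label{parameters}
If $\D$ is definable in $\F_R$ with parameters then it is $0$-definable there. Indeed, for an automorphism $\sigma$ of $\F_R$ the derivation $\sigma\D\sigma^{-1}$ is definable in $\F$ and sends $t$ to $1$. So it equals $\D$ by Fact \ref{facts}(1), and saturation applies.
\end{remark}

We use the following property of K\"ahler differentials (\cite{Ax71}; \cite[Proposition 4]{Ros76}). Let $k\subseteq L$ be fields of characteristic zero with $k$ algebraically closed. If $c_1,\ldots,c_n\in k$ are linearly independent over $\Q$ and $\sum c_i\,du_i/u_i+dv=0$ in $\Omega_{L/k}$, then $u_1,\ldots,u_n,v\in k$. Expanding coefficients in a $\Q$-basis gives the form we need.

\begin{fact}\label{log}
If $y_1,\ldots,y_n\in L^\times$ are multiplicatively independent modulo $k^\times$, then the forms $dy_j/y_j$ are linearly independent over $k$. They remain so after adding one form $dz$ with $z\in L\setminus k$.
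\end{fact}

Finally, we need a way to compare the orders of elements. Let $\mathbb P=F((\xi^{-1}))$ be the skew field of formal pseudo-differential operators, with $\xi f=f\xi+\D f$ for $f\in F$. We write coefficients on the left, and $\deg$ denotes the degree in $\xi$, with $\deg0=-\infty$. A differential subfield of $F$ is \emph{closed} if it contains all elements of $F$ which are differentially algebraic over it.

\begin{lemma}\label{symbol}
Let $u$ be generic over a differential subfield $K\subseteq F$. There is a derivation $\partial$ from $F$ to the left $F$-module $\mathbb P$ such that
\[
\partial K=0,\qquad \partial u=1,\qquad \partial(\D f)=\xi\,\partial f\quad(f\in F).
\]
Its kernel is closed, and $\{f:\deg\partial f\leq w\}$ is an algebraically closed field for each $w\in\mathbb Z$.
\end{lemma}
\begin{proof}
The space $\Omega_{F/K}$ is a left $F[\xi]$-module with $\xi\,df=d\D f$ (see \cite{Joh69}), and $du$ generates a free submodule. The ring $F[\xi]$ is a principal left ideal domain, so the divisible module $\mathbb P$ is injective. Extend $du\mapsto1$ to a homomorphism $\Omega_{F/K}\to\mathbb P$, and let $\partial f$ be the image of $df$.

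If $f$ is differentially algebraic over $\ker\partial$, then applying $\partial$ to its minimal equation gives $\Lambda\,\partial f=0$ with $0\neq\Lambda\in F[\xi]$. Hence $\partial f=0$. If $f$ is algebraic over $\Q(f_1,\ldots,f_n)$, then $\partial f$ is an $F$-linear combination of the $\partial f_i$, which gives the last assertion.
\end{proof}

\section{Equations of order one}\label{first}

In this section we prove the converse of Aslanyan's theorem in order one.

\begin{theorem}\label{order-one}
Let $R$ be non-algebraic, of order at most one, and possibly infinite. The following are equivalent:
\begin{enumerate}
\item $T_R$ is model complete,
\item $T_R$ is inductive and defines $\D$,
\item $\D$ is existentially $0$-definable in $\F_R$.
\end{enumerate}
In particular, if $T_R$ is inductive, then $\D$ is definable if and only if $T_R$ is model complete.
\end{theorem}

The idea is to replace a generic element by a differentially algebraic one while keeping the witnesses of an existential formula. We do this in arbitrary order, for use in the next section.

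\begin{lemma}\label{transplant}
Let $r\geq1$, let $K\subseteq F$ be a countable differential subfield, and let $a$ be generic over $K$. Suppose $\bar b$ is a tuple with
\[
\D^ra\notin K(\nabla_{r-1}(a,\bar b))^{\alg}.
\]
If $c,\D c,\ldots,\D^rc$ are algebraically independent over $K$, then for some $\bar d$ the tuples $\nabla_r(a,\bar b)$ and $\nabla_r(c,\bar d)$ have the same algebraic locus over $K$.
\end{lemma}
\begin{proof}
Put $A_0=K(\nabla_{r-1}a)$, $A=K(\nabla_{r-1}(a,\bar b))$ and $A'=K(\nabla_r(a,\bar b))$. Identify the fields $K(\nabla_ra)$ and $K(\nabla_rc)$. Embed $A'$ and $K\langle c\rangle$ in a countable field $M$ so that they are algebraically independent over this common subfield.

Let $S$ be a transcendence basis of $A$ over $A_0$. By the hypothesis it is algebraically independent over $A_0(\D^ra)$, and hence over $K\langle c\rangle$ in $M$. So $M$ has a derivation $\D^*$ which extends that of $K\langle c\rangle$ and sends each $s\in S$ to $\D s\in A'$. The derivations $\D^*|_A$ and $\D:A\to A'$ agree on $A_0(S)$, and therefore on $A$. Thus $\nabla_r(a,\bar b)$ is the same tuple whether it is computed with $\D$ or with $\D^*$. Embed $(M,\D^*)$ in $\F$ over $K\langle c\rangle$ and let $\bar d$ be the image of $\bar b$.
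\end{proof}

\begin{proposition}\label{witness}
Let $R$ be non-algebraic of order at most $r$, where $r\geq1$, and suppose $T_R$ is model complete. Then there are a countable $K\prec\F$, an element $a$ generic over $K$, and a quantifier-free formula $\psi(x,\bar y)$ of the reduct over $K$, such that $\psi(a,\bar y)$ has a solution and every solution $\bar b$ satisfies
\begin{equation}\label{forced}
\D^ra\in K(\nabla_{r-1}(a,\bar b))^{\alg}.
\end{equation}
\end{proposition}
\begin{proof}
By Fact \ref{facts}(2) there is a set $X\subseteq F$, definable in $\F_R$ over some countable $K\prec\F$, with $r<\MR_{\D}(X)<\omega$. Choose $c\in X$ with $\MR_{\D}(c/K)>r$. Then $c,\ldots,\D^rc$ are algebraically independent over $K$. By model completeness $F\setminus X$ is defined by a formula $\exists\bar y\,\psi(x,\bar y)$ over $K$ with $\psi$ quantifier-free. An element $a$ generic over $K$ is not in $X$, so $\psi(a,\bar y)$ has a solution. If a solution violated \eqref{forced}, Lemma \ref{transplant} would give a solution of $\psi(c,\bar y)$, contradicting $c\in X$.
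\end{proof}

\begin{proof}[Proof of Theorem \ref{order-one}]
Assume (1), apply Proposition \ref{witness} with $r=1$, and fix a solution $\bar b$ of $\psi(a,\bar y)$. Let $\sigma$ be an automorphism of $\F_R$ fixing $Ka$ pointwise. Then $\sigma^{-1}\bar b$ is also a solution, so $\D a\in K(a,\sigma^{-1}\bar b)^{\alg}$. This means that $\sigma(\D a)\in K(a,\bar b)^{\alg}$. Hence $\D a$ has only countably many conjugates over $Ka$ in $\F_R$, and by saturation $\D a\in\acl_R(Ka)$. By Fact \ref{facts}(4) and Remark \ref{parameters}, $T_R$ defines $\D$. Model complete theories are inductive, so (2) holds.

The implications $(2)\Rightarrow(3)$ and $(3)\Rightarrow(1)$ are Fact \ref{facts}(5) and Fact \ref{facts}(3).
\end{proof}

\section{Equations of higher order}\label{higher}

We now draw two consequences of Proposition \ref{witness} in higher order. The first applies to every finite non-algebraic $R$.

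Let $a$ be generic over $K$ and $b$ differentially algebraic over $K\langle a\rangle$. Clearing denominators in the minimal polynomial of $b$ over $K\langle a\rangle$ gives an irreducible $f(X,Y)\in K\{X,Y\}$ with $f(a,b)=0$. We call it the \emph{minimal equation} of $(a,b)$ over $K$.

\begin{theorem}\label{unbalanced}
Let $R$ be non-algebraic and of bounded order. If $T_R$ is model complete then, over some countable $K\prec\F$, the reduct $\F_R$ defines a curve in general sense containing a point $(a,b)$, with $a$ generic over $K$, whose minimal equation satisfies $\ord_X(f)>\ord_Y(f)$.
\end{theorem}
\begin{proof}
Take $r,K,a,\psi$ as in Proposition \ref{witness}. Choose a solution $\bar b$ of $\psi(a,\bar y)$ in a prime model of $T_R$ over $Ka$. The type of each $b_i$ over $Ka$ in $\F_R$ is isolated, say by $\chi_i(a,y)$ with $\chi_i$ over $K$. A definable set of infinite rank contains infinitely many elements of the Kolchin dense set $\Q[t]$, and these have distinct types. So $\chi_i(a,y)$ has finite rank, and $\chi_i$ defines a curve in general sense.

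Let $\partial$ be given by Lemma \ref{symbol} with $u=a$. If $\deg\partial b_i\leq0$ for all $i$, then $\deg\partial g\leq r-1$ for every $g\in K(\nabla_{r-1}(a,\bar b))^{\alg}$. This contradicts \eqref{forced}, because $\partial\D^ra=\xi^r$. So $\deg\partial b>0$ for some $b=b_i$.

Let $f$ be the minimal equation of $(a,b)$. It involves $X$, since $\partial b\neq0$. A non-zero partial derivative of $f$ is not divisible by $f$, so it does not vanish at $(a,b)$. Applying $\partial$ to $f(a,b)=0$ therefore gives $\Lambda_X+\Lambda_Y\partial b=0$, where $\Lambda_X,\Lambda_Y\in F[\xi]$ have degrees $\ord_X(f)$ and $\ord_Y(f)$. Thus $\ord_X(f)-\ord_Y(f)=\deg\partial b>0$.
\end{proof}

The second consequence concerns equations which describe $y$ as a function of $x$. For $\D x\neq0$ write $\D_x=(\D x)^{-1}\D$. A \emph{functional relation} is a set
\[
\{(x,y):\D x\neq0,\ (x,y,\D_xy,\ldots,\D_x^ny)\in V\},
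\]
with $V$ constructible over $\Q$. For non-constant $x$, the equations of $\exp$ and of the $j$-function have this form.

\begin{proposition}\label{functional}
If $R$ is a finite non-algebraic collection of functional relations, then $T_R$ is not model complete. Hence all three conditions of Theorem \ref{order-one} fail.
\end{proposition}
\begin{proof}
Suppose $T_R$ is model complete. Take $r,K,a,\psi$ as in Proposition \ref{witness}, and a solution $\bar b$. Consider the finitely many pairs $(x,y)$ to which a member of $R$ is applied in $\psi(a,\bar b)$. If $\D x\neq0$, put $y_s=\D_x^sy$, and call the pair \emph{bound} if $x,y_0,y_1,\ldots$ are algebraically dependent over $\Q$. For a bound pair these elements generate a finitely generated field. So the field $L$ generated over $K$ by $a,\bar b$ and the $y_s$ of all bound pairs is finitely generated. Let $W\subseteq\Omega_{L/K}$ be spanned by the forms $dy_s-y_{s+1}dx$ for bound pairs and the forms $dx$ for pairs with $\D x=0$.

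Let $\partial$ be given by Lemma \ref{symbol} with $u=a$. For a bound pair, the operators $\pi_s=\partial y_s-y_{s+1}\partial x$ satisfy $\xi\pi_s=\D x\cdot\pi_{s+1}$. They lie in the finite-dimensional $F$-span of $\partial L$, so their degrees cannot increase for ever, and they are all zero. Also $\partial$ kills constants. Thus $\partial$ kills $W$, and $da\notin W$. Choose $u_1=a,u_2,\ldots,u_m\in L$ whose differentials form a basis of $\Omega_{L/K}/W$.

Consider derivations $\D^*$ from $L$ to an $L$-algebra which extend $\D|_K$ and satisfy $\D^*y_s=y_{s+1}\D^*x$ for bound pairs and $\D^*x=0$ for pairs with $\D x=0$. These conditions are affine linear over $L$, and are consistent because $\D$ satisfies them. So such a derivation exists and is unique for any prescribed values $\D^*u_i$, and it depends affine linearly on them.

In particular, the polynomial ring $A=L[u_i^{(s)}:s\geq1]$ has a derivation $\D^*$ satisfying these conditions, with $\D^*u_i^{(s)}=u_i^{(s+1)}$ for $s\geq0$, where $u_i^{(0)}=u_i$. By uniqueness, the $L$-algebra map $A\to F$ given by $u_i^{(s)}\mapsto\D^su_i$ is differential. Hence differential inequations which hold of elements of $L$ in $F$ also hold in $A$. So, in the fraction field of $A$, the same pairs have constant $x$, the bound pairs have the same $y_s$, and for the remaining pairs $x,y_0,y_1,\ldots$ are still algebraically independent over $\Q$. Therefore $\psi(a,\bar b)$ holds there.

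In that field $a$ is differentially transcendental over $K$, and $u_1^{(r)}$ is transcendental over the field $L(u_i^{(s)}:s<r)$, which contains $\nabla_{r-1}(a,\bar b)$. Embedding it in $\F$ over $K\langle a\rangle$ gives a solution violating \eqref{forced}. The last assertion follows from Fact \ref{facts}(3) and (5).
\end{proof}

\section{A non-example}\label{nonexample}

Theorem \ref{unbalanced} tells us where to look for a counterexample. An irreducible equation with $\ord_X(f)>\ord_Y(f)=0$ defines $\D$ \cite[Proposition 7.5]{Asl17}, so the first candidates have orders two and one. We work with
\[
E=\{(x,y)\in F\times F^\times:\D y=y\D^2x\}.
\]

\begin{example}
If $E(x,y)$ and $E(y,z)$ hold, then
\[
\D^2x=\frac{\D y}{y},\qquad \D^3x=\frac{\D z}{yz}-\Big(\frac{\D y}{y}\Big)^2.
\]
Longer chains express all higher derivatives of $x$ through the members of the chain and their first derivatives. So $E$ produces the situation \eqref{forced}, with $r=2$.
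\end{example}

\begin{theorem}\label{nondef}
If $a,b$ are differentially independent, then $(a,\D a)$ and $(a,b)$ have the same type in $\F_E$. In particular $\D$ is not definable in $\F_E$.
\end{theorem}

Let $F_0$ be the field of all differentially algebraic elements of $F$. It is the smallest closed subfield. Let $\mathcal B$ be the set of algebraically closed fields $B$ with $F_0\subseteq B\subseteq F$ and $\td(B/F_0)$ finite. These need not be differential fields.

The set $E$ is the kernel of a homomorphism from the group $F\times F^\times$, which we write additively, to $F$. In particular $n\gamma\in E$ implies $\gamma\in E$ for $n\geq1$. So $E(B)=E\cap(B\times B^\times)$ is divisible for any algebraically closed $B$. For $B\subseteq L$ in $\mathcal B$ the quotient $E(L)/E(B)$ is a $\Q$-vector space, and we put
\[
\delta(L/B)=\td(L/B)-\dim_{\Q}E(L)/E(B).
\]
This function is additive in towers. Proposition \ref{ax} will show that it is finite.

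\begin{definition}
A \emph{filtration} of $L/B$ is an increasing family $(L_w)_{w\in\mathbb Z}$ of algebraically closed fields with $L_w=B$ for $w\ll0$ and $L_w=L$ for $w\gg0$. We associate with it the divisible groups
\[
E_w=E\cap(L_{w-1}\times L_w^\times).
\]
A \emph{graded derivation} is a family of derivations $\theta_w:L_w\to F$ such that $\theta_w$ vanishes on $L_{w-1}$ and
\[
\theta_wy=y\,\theta_{w-1}x\qquad\text{for all }(x,y)\in E_w.
\]
\end{definition}

The following graded version of Ax's argument gives both the inequality and the existence statement that we need.

\begin{lemma}\label{graded}
Let $(\theta_w)$ be a non-zero graded derivation. Put $k_w=\ker\theta_w$ and $E'_w=E\cap(k_{w-1}\times k_w^\times)$. Then
\[
\sum_w\dim_{\Q}E_w/E'_w\leq\sum_w\td(L_w/k_w)-1.
\]
If moreover $\theta_wz=\theta_{w-1}x\neq0$ for some $w$, $z\in L_w$ and $x\in L_{w-1}$, then $-1$ can be replaced by $-2$.
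\end{lemma}
\begin{proof}
Each $k_w$ is algebraically closed and contains $L_{w-1}$. For $(x,y)\in E_w$ we have $y\in k_w$ if and only if $x\in k_{w-1}$. So the second coordinate embeds $E_w/E_w'$ in $L_w^\times/k_w^\times$.

Let $\Omega_w=\Omega_{L_w/k_w}$, with differential $d_w$, and let $V=\bigoplus_wL\otimes_{L_w}\Omega_w$. Then $\dim_LV=\sum_w\td(L_w/k_w)$, and the $\theta_w$ define a non-zero $L$-linear map $\Theta:V\to F$. For each $w$ choose finitely many pairs $(x,y)\in E_w$ independent modulo $E'_w$, and attach to each of them the vector $d_wy/y-d_{w-1}x$, said to be of \emph{level} $w$. In the second case of the lemma add the single vector $d_wz-d_{w-1}x$. All these vectors lie in $\ker\Theta$, so it suffices to prove that they are linearly independent.

Let $U$ be the span of the vectors of level less than $w$. Write the vectors of level $w$ as $\omega_j-d_{w-1}x_j$, $1\leq j\leq n$, with $\omega_j\in\Omega_w$. We show that they are independent modulo $U$. Set
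\[
S=\Big\{c\in L^n:\sum_jc_j\,d_{w-1}x_j\in U\Big\}.
\]
The linear conditions defining $S$ have coefficients in $L_{w-1}$. So $S$ has a basis $c^1,\ldots,c^m$ with entries in $k_w$. Put $\eta_i=\sum_jc^i_j\omega_j\in\Omega_w$. Then
\[
\Theta(\eta_i)=\Theta\Big(\sum_jc^i_j\,d_{w-1}x_j\Big)=0.
\]
A dependence modulo $U$ is a non-zero $c\in S$ with $\sum c_j\omega_j=0$. If one exists, the $\eta_i$ are linearly dependent over $L$, and hence over $L_w$.

Let $\Delta$ be the space of $k_w$-derivations of $L_w$ which annihilate all the $\eta_i$. Since $\theta_w$ annihilates them, it is an $F$-linear combination of members of $\Delta$. Thus the common kernel of $\Delta$ is $k_w$. The forms $\eta_i$ are closed, so the Lie derivative of $\eta_i$ along $\zeta\in\Delta$ is $d_w(\eta_i(\zeta))=0$. Take a shortest $L_w$-linear relation among the $\eta_i$, with one coefficient equal to $1$. Applying these Lie derivatives shows that its coefficients lie in $k_w$. This gives a non-trivial $k_w$-linear relation among the $\omega_j$, contrary to Fact \ref{log}.
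\end{proof}

We deduce an Ax-Schanuel type inequality.

\begin{proposition}\label{ax}
Let $K\subseteq F$ be closed and let $L\in\mathcal B$ with $L\not\subseteq K$. Then $\delta(L/L\cap K)\geq1$. If $a,\D a\in L$ for some $a\notin K$, then $\delta(L/L\cap K)\geq2$.
\end{proposition}
\begin{proof}
We use induction on $\td(L/L\cap K)$. Pick $u\in L\setminus K$, with $u=a$ in the second case. Take $\partial$ from Lemma \ref{symbol} and let $B=L\cap\ker\partial$. Then $L\cap K\subseteq B\subsetneq L$, so $\delta(B/L\cap K)\geq0$ by induction. It remains to bound $\delta(L/B)$.

The fields $L_w=\{f\in L:\deg\partial f\leq w\}$ are algebraically closed, with intersection $B$ and union $L$. Since $\td(L/B)$ is finite, they form a filtration. For $f\in L_w$ let $\theta_wf$ be the coefficient of $\xi^w$ in $\partial f$. This is a derivation with kernel $L_{w-1}$, and $\theta_0u=1$. For $(x,y)\in E$ we have
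\[
\xi\,(y^{-1}\partial y)=\partial(\D y/y)=\partial(\D^2x)=\xi^2\partial x,
\]
so $y^{-1}\partial y=\xi\,\partial x$. Hence $(\theta_w)$ is a non-zero graded derivation. In Lemma \ref{graded} we have $k_w=L_{w-1}$ and $E'_w=E_{w-1}$, and the inequality reads $\delta(L/B)\geq1$. In the second case $\theta_1(\D a)=\theta_0a=1$, and we get $\delta(L/B)\geq2$.
\end{proof}

Call $B\in\mathcal B$ \emph{strong} if $\delta(L/B)\geq0$ whenever $B\subseteq L\in\mathcal B$. By Proposition \ref{ax}, $F_0$ is strong. If $B$ is strong and $\delta(L/B)=0$, then $L$ is strong by additivity.

\begin{lemma}\label{weights}
If $B$ is strong and $\delta(L/B)=0$, then some filtration of $L/B$ has no non-zero graded derivation.
\end{lemma}
\begin{proof}
To a filtration attach the number
\[
\Phi=\sum_w\big(\td(L_w/B)-\dim_{\Q}E_w/E(B)\big).
\]
The terms vanish for large $|w|$. Since $E_w\subseteq E(L_w)$, the $w$-th term is at least $\delta(L_w/B)\geq0$. Choose a filtration with $\Phi$ minimal. If it had a non-zero graded derivation, the kernels $k_w$ would form another filtration, with associated groups $E'_w$. Its number would be
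\[
\Phi-\sum_w\td(L_w/k_w)+\sum_w\dim_{\Q}E_w/E'_w,
\]
which is less than $\Phi$ by Lemma \ref{graded}.
\end{proof}

Let $\mathcal I$ be the set of field isomorphisms $\sigma:B\to B'$ between strong members of $\mathcal B$ which fix $F_0$ pointwise and map $E(B)$ onto $E(B')$. The next result is our existential closedness property.

\begin{proposition}\label{ec}
Let $\sigma:B\to B'$ belong to $\mathcal I$, and let $B\subseteq L\in\mathcal B$ with $\delta(L/B)=0$. Then $\sigma$ extends to a member of $\mathcal I$ with domain $L$.
\end{proposition}
\begin{proof}
Let $n=\td(L/B)$ and take a filtration as in Lemma \ref{weights}. Choose a transcendence basis $u_1,\ldots,u_n$ of $L/B$ and integers $v_i$ such that $L_w=B(u_i:v_i\leq w)^{\alg}$. Choose also $\gamma_j=(x_j,y_j)\in E(L)$ and integers $w_j$, for $1\leq j\leq n$, such that the $\gamma_j$ with $w_j\leq w$ form a basis of $E_w/E(B)$ for every $w$. Write $\partial_i=\partial/\partial u_i$ and define
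\[
m_{ji}=\begin{cases}\partial_iy_j/y_j&\text{if }v_i=w_j,\\-\partial_ix_j&\text{if }v_i=w_j-1,\\0&\text{otherwise.}\end{cases}
\]
If $\sum_im_{ji}\lambda_i=0$ for all $j$, then $\theta_w=\sum_{v_i=w}\lambda_i\partial_i|_{L_w}$ is a graded derivation. Indeed, the required identity is linear in $(x,y)\in E_w$, holds for the $\gamma_j$ with $w_j=w$, and is trivial on $E_{w-1}$. Hence the matrix $(m_{ji})$ is invertible.

Fix a transcendence basis $\bar b$ of $B/F_0$. For a countable algebraically closed $F_1\subseteq F_0$ put $B_1=F_1(\bar b)^{\alg}$ and $N=B_1(\bar u)^{\alg}$. Take $F_1$ so large that $E(B)=E(B_1)+E(F_0)$, which is possible as $E(B)/E(F_0)$ is finite-dimensional, and that
\[
x_j\in B_1(u_i:v_i<w_j)^{\alg},\qquad y_j\in B_1(u_i:v_i\leq w_j)^{\alg}.
\]

\begin{claim}
The map $\sigma|_{B_1}$ extends to a field embedding $\tau:N\to F$ with $\tau\gamma_j\in E$ for all $j$.
\end{claim}

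Let $H\subseteq F$ be the algebraic closure of the differential field generated by $\sigma B_1$. Regard $\bar u$ as indeterminates over $H$, and view $N$ inside $\tilde H=H(\bar u)^{\alg}$ by extending $\sigma|_{B_1}$. Give the polynomial ring $A=\tilde H[u_i^{(s)}:s\geq1]$ the derivation $\D$ which extends that of $H$ and sends $u_i^{(s)}$ to $u_i^{(s+1)}$, where $u_i^{(0)}=u_i$. Assign to $u_i^{(s)}$ the weight $v_i+s$, and put
\[
A_W=H(u_i:v_i\leq W)^{\alg}\big[u_i^{(s)}:s\geq1,\ v_i+s\leq W\big].
\]
Then $\D A_W\subseteq A_{W+1}$. The chain rule gives, modulo the additive group $A_{w_j}$,
\[
\frac{\D y_j}{y_j}\equiv\sum_{v_i=w_j}\frac{\partial_iy_j}{y_j}\,u_i^{(1)},\qquad
\D^2x_j\equiv\sum_{v_i=w_j-1}\partial_ix_j\cdot u_i^{(2)}.
\]
Let $f_j=\D y_j/y_j-\D^2x_j\in A$. As $m_{ji}\in A_{w_j}$, repeated differentiation shows that, for $W>w_j$,
\begin{equation}\label{stage}
\D^{W-w_j-1}f_j\equiv\sum_{v_i\leq w_j}m_{ji}\,u_i^{(W-v_i)}\pmod{A_{W-1}}.
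\end{equation}
For fixed $W$, the right-hand sides with $w_j<W$ are linearly independent forms in the polynomial variables of weight $W$, since the rows of $(m_{ji})$ are independent. By induction on $W$ we can therefore give the polynomial variables values in $\tilde H$ at which all $\D^sf_j$ vanish.

So the differential ideal generated by the $f_j$ is proper. In characteristic zero it lies in a prime differential ideal $\mathfrak p$. The countable differential domain $A/\mathfrak p$ contains the field $\tilde H$ and embeds in $\F$ over $H$. Restricting this embedding to $N$ proves the claim.

Put $L'=B'(\tau\bar u)^{\alg}$. We show next that the $\tau\gamma_j$ are independent modulo $E(B')$. Suppose the relations among them have rank $l>0$. Then $l$ independent integer combinations of the $\gamma_j$ are sent by $\tau$ into $E(B')=\sigma E(B_1)+E(F_0)$. Subtracting elements of $E(B_1)$, we get $h_1,\ldots,h_l\in E(N)$, independent modulo $E(B)$, with $\tau h_i\in E(F_0)$. The tuple $\sigma\bar b$ is algebraically independent over $F_0$, and $\tau$ fixes $F_1$. Therefore
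\[
\td(\tau\bar h/\sigma B_1)=\td(\tau\bar h/F_1)=\td(\bar h/F_1)\geq\td(\bar h/F_0)>l,
\]
where the last inequality is Proposition \ref{ax} with $K=F_0$. The coordinates of $\tau\bar h$ lie in $B'\cap\tau N$, and $\td(\tau N/\sigma B_1)=n$. Hence $\td(L'/B')<n-l$. But $\dim_{\Q}E(L')/E(B')\geq n-l$, which is impossible as $B'$ is strong.

Using once more that $B'$ is strong, we now have
\[
n\leq\dim_{\Q}E(L')/E(B')\leq\td(L'/B')\leq n.
\]
So $\tau\bar u$ is algebraically independent over $B'$. The fields $B$ and $N$ are linearly disjoint over the algebraically closed field $B_1$, and the same now holds for their images. Thus $\sigma\cup\tau$ extends to an isomorphism $L\to L'$. The group $E(L)$ consists of the points having a positive multiple in $E(B)+\sum\mathbb Z\gamma_j$, and $E(L')$ is described in the same way by $E(B')$ and the $\tau\gamma_j$. Hence the isomorphism maps $E(L)$ onto $E(L')$. Finally, $\delta(L/B)=\delta(L'/B')=0$, so both fields are strong.
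\end{proof}

\begin{proof}[Proof of Theorem \ref{nondef}]
Let $B$ be strong. Call $c$ \emph{free} over $B$ if $\delta(L/B)\geq1$ for every $L\in\mathcal B$ containing $B$ and $c$. In that case $c\notin B$, and the field $B(c)^{\alg}$ is strong, with $\delta(B(c)^{\alg}/B)=1$ and $E(B(c)^{\alg})=E(B)$. So if $\sigma:B\to B'$ is in $\mathcal I$, and $c,c'$ are free over $B,B'$ respectively, then $\sigma$ has an extension in $\mathcal I$ sending $c$ to $c'$.

Let $K$ be the smallest closed field containing $B$. It is a proper subfield of $F$, since $F$ has infinite differential transcendence degree. Every $c\notin K$ is free over $B$, because for $L\supseteq B(c)$ Proposition \ref{ax} gives
\[
\delta(L/B)=\delta(L/L\cap K)+\delta(L\cap K/B)\geq1.
\]

Now take any $\sigma:B\to B'$ in $\mathcal I$ and any $c\in F$. If $c$ is free over $B$, send it to an element free over $B'$. Otherwise $c$ lies in some $L\supseteq B$ with $\delta(L/B)=0$, and Proposition \ref{ec} extends $\sigma$ to $L$. As $\mathcal I$ is closed under inverses, it is a back-and-forth system. Its members are therefore elementary in $\F_E$.

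Let $a,b$ be differentially independent and put $B=F_0(a)^{\alg}$. Since $a$ is free over $F_0$, the field $B$ is strong and $\delta(B/F_0)=1$. The element $b$ is free over $B$. So is $\D a$, for if $L$ contains $B$ and $\D a$, then $\delta(L/B)=\delta(L/F_0)-1\geq1$ by the second part of Proposition \ref{ax}. Hence some member of $\mathcal I$ fixes $a$ and sends $\D a$ to $b$. It follows that $\D$ is not $0$-definable in $\F_E$, and by Remark \ref{parameters} it is not definable with parameters either.
\end{proof}

\section{Model completeness in order two}\label{last}

We can now show that the bound on the order in Theorem \ref{order-one} is optimal.

\begin{theorem}\label{order-two}
There is a non-algebraic collection $R$ of order at most two such that $T_R$ is model complete, hence inductive, and $\D$ is not definable in $\F_R$.
\end{theorem}
\begin{proof}
Let $P\subseteq F^n$ be $0$-definable in $\F_E$. By quantifier elimination in $\F$ it has order at most $r$ for some $r\geq1$. Let $P^*$ be the set of tuples $(\bar x_0,\ldots,\bar x_r)$, with each $\bar x_s\in F^n$, such that
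\[
\bar x_0\in P\quad\text{and}\quad E(x_{s,i},x_{s+1,i})\ \text{ for }0\leq s<r,\ 1\leq i\leq n.
\]
This set is $0$-definable in $\F_E$. Every $x$ has some $y$ with $E(x,y)$, so $P$ is the projection of $P^*$ to $\bar x_0$.

We check that $P^*$ has order at most two. The $E$-conditions have order two. When they hold, $x_{s,i}\neq0$ for $s\geq1$, and
\[
\D(\D x_{s,i})=x_{s+1,i}^{-1}\,\D x_{s+1,i}\quad(s<r),\qquad
\D(x_{s,i}^{-1})=-x_{s,i}^{-2}\,\D x_{s,i}\quad(s\geq1).
\]
By induction, for $1\leq k\leq r$ the element $\D^kx_{0,i}$ is given by a fixed integer polynomial in the $\D x_{s,i}$ with $0\leq s<k$ and the $x_{s,i}^{-1}$ with $1\leq s<k$. Substituting these in the definition of $P$ and clearing denominators, we see that in the presence of the $E$-conditions the condition $\bar x_0\in P$ is equivalent to one of order at most one.

Let $R$ consist of $E$ and all the sets $P^*$. Then $\F_R$ and $\F_E$ have the same $0$-definable sets, and each of them is existentially definable in $\F_R$. So $T_R$ is model complete. The collection $R$ is non-algebraic, since $E(0,y)$ defines the set of non-zero constants. By Theorem \ref{nondef}, $\D$ is not definable in $\F_R$.
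\end{proof}

Together with Theorem \ref{order-one}, this answers Question \ref{question} for each bound on the order.

\begin{corollary}
Let $r\geq1$. Model completeness of $T_R$ implies definability of $\D$ for all non-algebraic $R$ of order at most $r$ if and only if $r=1$.
\end{corollary}

The collection in Theorem \ref{order-two} is infinite and its arities are unbounded. We do not know whether there is a finite counterexample. By Theorem \ref{order-one} and Proposition \ref{functional} it could consist neither of relations of order one nor of functional relations, and it would have to define a curve as in Theorem \ref{unbalanced}.

\end{document}
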